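\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\ve{\varepsilon}
\def\qm{q_{\max}}

\title{Capacity Drop in a Follow-the-Leader Model with Bounded Acceleration and Rough Road Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the many-particle limit of a Follow-the-Leader model with bounded acceleration at a jump in the speed limit. At a downward jump, and for a small acceleration bound, the road has two capacities. Free traffic can pass at the full capacity of the slower side, while a queue discharges at a strictly smaller rate. For arbitrary initial data, every limit obeys the capacity drop law postulated by Jin, Gan and Lebacque. We construct the discharge profile, compute its flux to leading order, and identify the limit for Riemann data. We also show that the initial density alone does not determine the limit. At an upward jump, the limit is the vanishing viscosity solution for every acceleration bound.
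\end{abstract}

\section{Introduction}

Finitely many cars of length $\ell$ move on one lane. Car $i$ has position $z_i(t)$, and its leader is car $i+1$. Its gap, density and desired speed are
\begin{equation}\label{u}
y_i=\frac{z_{i+1}-z_i}{\ell},\qquad \rho_i=\frac1{y_i},\qquad u_i=k(z_i)\phi(\rho_i),\qquad
k(x)=\begin{cases}V_-,&x<0,\\ V_+,&x\ge0.\end{cases}
\end{equation}
The first car in line has $\rho_i=0$. We assume $V_\pm>0$ and
\[
\phi\in C^2([0,1]),\quad \phi(0)=1,\quad\phi(1)=0,\qquad f(\rho)=\rho\phi(\rho),\quad f''\le-c_0<0 .
\]
We write $f_\pm=V_\pm f$, and denote by $\rho^*$ the maximum point of $f$.

Shen \cite{Shen} studied the stationary profiles of the Follow-the-Leader (FtL) model $\dot z_i=u_i$ near the jump. Her paper ends with two issues: the limit $\ell\to0$, and the effect of finite acceleration. We address them together. Drivers brake as needed, but accelerate at a rate of at most $a/\ell$:
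\begin{equation}\label{model}
\dot z_i=v_i,\qquad
v_i(t)=\min\Big\{v_i(0)+\frac{at}\ell,\ \inf_{0\le s\le t}\Big[u_i(s)+\frac{a(t-s)}\ell\Big]\Big\}.
\end{equation}
In the variables $(t/\ell,x/\ell)$ this model does not depend on $\ell$, so the limit changes only the scale of observation. Let $\rho^\ell(t,x)$ equal $\rho_i(t)$ on the cell $[z_i,z_{i+1})$, and zero outside the cells. The initial data satisfy
\begin{equation}\label{data}
y_i(0)>1,\qquad 0\le v_i(0)\le u_i(0),\qquad \rho^\ell(0,\cdot)\rightharpoonup\rho_0\quad\text{weakly-$*$ in }L^\infty(\mathbb R).
\end{equation}

The expected limit is the conservation law
\begin{equation}\label{claw}
\rho_t+\big(k(x)f(\rho)\big)_x=0,\qquad\rho(0,\cdot)=\rho_0 .
\end{equation}
By a \emph{solution} we mean a weak solution with values in $[0,1]$ that satisfies the Kruzhkov inequalities on $x<0$ and on $x>0$. A solution has strong traces $\rho_\pm(t)$ at $x=0\pm$ \cite{Panov,Vasseur}. The flux through the jump is $q=f_-(\rho_-)=f_+(\rho_+)$. Define the demand, the supply and the capacity by
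\[
D=f_-(\min\{\rho_-,\rho^*\}),\qquad S=f_+(\max\{\rho_+,\rho^*\}),\qquad \qm=\min\{V_-,V_+\}f(\rho^*).
\]
For each $A\in(0,\qm]$ there is exactly one solution $\rho^{[A]}$ with
\begin{equation}\label{lim}
q=\min\{D,S,A\}\qquad\text{for a.e. }t,
\end{equation}
and it depends on $\rho_0$ contractively in $L^1$ \cite{AMG,AKR,CFGM}. The vanishing viscosity solution is $\rho^{[\qm]}$.

On a uniform road, the first order FtL model converges to the entropy solution \cite{DR,HR}. Forcadel, Salazar and Zaydan treated a local perturbation of the road, for first order models and for order preserving second order models \cite{FSZ1,FSZ2}. Cardaliaguet and Forcadel treated a bifurcation \cite{CF}. In these works the junction has a single capacity, as in \eqref{lim}. See \cite{ACC} for a recent micro-macro derivation of such interface conditions, and \cite{AR} for numerical evidence that the first order model selects $A=\qm$ at a jump.

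Real bottlenecks behave differently: the flux falls when a queue forms \cite{HA,CB}. No law of the form \eqref{lim} describes this \emph{capacity drop}. Jin, Gan and Lebacque \cite{JGL} postulated instead
\begin{equation}\label{JGL}
q=\begin{cases}D,& D\le S,\\ \min\{S,q_d\},& D>S,\end{cases}
\end{equation}
with an empirical discharge rate $q_d<\qm$. The idea that bounded acceleration at a bottleneck causes the drop appears in the continuum model of Jin \cite{Jin}; see \cite{JL} for models related to \eqref{model}. To our knowledge, \eqref{JGL} has not been proved as a many-particle limit.

We prove it here. For $V_->V_+$ and small $a$, every limit of \eqref{model} satisfies \eqref{JGL} (Theorem~\ref{main}), with
\begin{equation}\label{qd}
q_d=\sqrt{\frac a2\cdot\frac{V_-+V_+}{V_--V_+}}\;\big(1+O(\sqrt a)\big).
\end{equation}
Both capacities are attained. Moreover, the same $\rho_0$ can produce either free flow or a permanent queue (Corollary~\ref{riemann}). For $V_-<V_+$ there is no drop, for any $a>0$ (Theorem~\ref{up}).

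The mechanism can be described informally. A queued car reaches the jump at about the speed of its leader, and its speed is then multiplied by $r=V_+/V_-$. Successive crossing speeds therefore satisfy $\sigma_i^2\approx r^2(\sigma_{i+1}^2+2a)$, and the fixed point of this recursion gives \eqref{qd}. In the proof we compare speeds as functions of position. This extends the invariant region argument in \cite[Theorem 3.2]{Shen}, and replaces the usual comparison of trajectories.

Section 2 collects the technical lemmas. Sections 3 and 4 treat the cases $V_->V_+$ and $V_-<V_+$. Section 5 is devoted to convergence of the whole family and to Riemann data, and Section 6 to some final remarks.

\section{Technical Lemmas}

We take $\ell=1$ whenever a statement concerns only the motion of the cars. Set
\[
U_\pm(y)=V_\pm\phi(1/y),\qquad Y_\pm=U_\pm^{-1},\qquad y^*=1/\rho^*,\qquad\bar V=\max\{V_-,V_+\}.
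\]
Since $U_\pm(y)=yf_\pm(1/y)$, we have, for some $c_1>0$,
\begin{equation}\label{U}
0<U_\pm'\le Cy^{-2},\qquad V_\pm-U_\pm\le Cy^{-1},\qquad U_\pm''\le-c_1(U_\pm')^2,\qquad U_\pm-yU_\pm'=f_\pm'(1/y).
\end{equation}
The last expression is increasing in $y$ and vanishes at $y^*$.

The system \eqref{model} is solved car by car from the front. On each side of the jump, its right hand side is Lipschitz in the past trajectory of the car, so Picard iteration applies. Since $\dot y_i\ge-C(y_i-1)$, gaps remain larger than $1$ and speeds are positive for $t>0$. Each car crosses the jump at most once, and the iteration is restarted at that time. As measures, $dv_i\le a\,dt$. Hence
\begin{equation}\label{ramp}
v_i(t)^2\le v_i(s)^2+2a\big(z_i(t)-z_i(s)\big),\qquad s\le t .
\end{equation}
We say that a car \emph{follows} when $v_i=u_i$. During a following phase on one side,
\begin{equation}\label{follow}
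\dot v_i=U_\pm'(y_i)(v_{i+1}-v_i).
\end{equation}
Part (ii) of the next lemma is a local form of the discrete Oleinik estimate of \cite{DR}.

\begin{lemma}\label{structure}
\begin{itemize}
\item[(i)] On each side of the jump, a car has a first phase with $\dot v_i=a$, possibly empty, and then follows. Thus for $t>\bar V/a$ all cars outside $[0,\bar V^2/2a]$ follow.
\item[(ii)] Suppose that the cars $i,\dots,i+p-1$, as far as they exist, follow on one side during $[t-p,t]$. Then $\dot v_i(t)\le C/p$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $U$ for the speed law on the given side. Suppose $v_i=U(y_i)$, and let $\alpha=\dot v_i$. Differentiating \eqref{follow} and using \eqref{U}, we get
\begin{equation}\label{AB}
d\alpha\le-c_1\alpha^2dt+U'(y_i)\,(dv_{i+1}-\alpha\,dt).
\end{equation}

(i) The car enters the side at a time $t'$, possibly $t'=0$. Let $t_1$ be the infimum of the later times at which $u_i<v_i(t')+a(t-t')$. Until $t_1$ we have $\dot v_i=a$. At $t_1$ we have $v_i=u_i$, and the right derivative of $u_i$ is at most $a$. Continue the trajectory by $\dot z_i=U(y_i)$. Since $dv_{i+1}\le a\,dt$, inequality \eqref{AB} preserves $\alpha\le a$. So the continuation solves \eqref{model}, and we conclude by uniqueness.

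(ii) Let $s$ be the time elapsed since $t-p$, and put $A_j(s)=C(1+s)^{-1}+C(1+j)^{-1}$. For large $C$ we have $A_j(0)\ge a$, $A_0\ge a$, and
\[
\dot A_j\ge-c_1A_j^2+U'(1)(A_{j-1}-A_j),\qquad j\ge1.
\]
By \eqref{AB} and induction on $j$, we obtain $dv_{i+p-j}\le A_j\,dt$ for $0\le j\le p$.
\end{proof}

Let $N^\ell(t,x)=\int_{-\infty}^x\rho^\ell(t,\cdot)-\int_{-\infty}^0\rho^\ell(0,\cdot)$. This function is constant along each trajectory, and increases by $\ell$ from a car to its leader.

\begin{lemma}\label{compact}
Every sequence $\ell\to0$ has a subsequence along which $N^\ell\to N$ locally uniformly and $\rho^\ell\to\rho=N_x$ in $L^1_{\rm loc}$. The limit $\rho$ is a solution of \eqref{claw}.
\end{lemma}

\begin{proof}
In cell $i$ we have
\begin{equation}\label{Nt}
N^\ell_t=-\rho_i\big(v_i+\vartheta\,(v_{i+1}-v_i)\big),\qquad\vartheta=\frac{x-z_i}{z_{i+1}-z_i}.
\end{equation}
Thus $0\le N^\ell_x\le1$ and $-\bar VN^\ell_x\le N^\ell_t\le0$. This gives a locally uniform limit $N$ with the same bounds.

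We check that $N$ is a viscosity solution of $N_t+f_\pm(N_x)=0$ on $\pm x>0$. Let $\zeta\in C^1$, and let $N-\zeta$ have a strict local extremum at $(\bar t,\bar x)$, with $\bar t>0$ and $\pm\bar x>0$. Put $p=\zeta_x$ and $h=-\zeta_t$ at this point. Then $0\le p\le1$ and $0\le h\le\bar Vp$, which settles the case $p=0$.

Let $p>0$. Then $N(\bar t,\cdot)$ is not constant on any left neighborhood of $\bar x$ at a maximum, or on any right neighborhood at a minimum. Hence there are cars near the point. The corresponding extremum of $F_i(t)=(N^\ell-\zeta)(t,z_i(t))$, over the cars in a fixed small neighborhood, is attained at points tending to $(\bar t,\bar x)$. There $\dot F_i=0$, so $pU_\pm(y_i)=h+o(1)$ by Lemma~\ref{structure}.

At a maximum, either $F_{i+1}\le F_i$ or the leader is outside the neighborhood. In both cases $py_i\ge1-o(1)$, so $h\ge f_\pm(p)$. At a minimum the leader also tends to $\bar x$. Then $F_{i+1}\ge F_i$ gives $py_i\le1+o(1)$, so $h\le f_\pm(p)$.

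The space derivative of a Lipschitz viscosity solution is a Kruzhkov solution \cite{KR}; the statement is local by finite speed of propagation. Since $N_t+kf(N_x)=0$ a.e., $\rho$ is a solution of \eqref{claw}.

Finally, test \eqref{Nt} with a smooth $\psi$ compactly supported in $\{t>0,\ \pm x>0\}$. Summation by parts gives
\[
\iint\psi\,\big(N^\ell_t+f_\pm(\rho^\ell)\big)=-\frac\ell2\sum_i\int\psi(t,z_i)(v_{i+1}-v_i)\,dt+O(\ell)=O(\ell).
\]
So $f(\rho^\ell)\rightharpoonup f(\rho)$, and uniform concavity implies strong convergence.
\end{proof}

We next magnify a limit $\rho$ at the jump, as in \cite{Vasseur}. By the strong trace property and continuity of translations in $L^1$, there is a sequence $\ve_n\to0$ such that, for a.e.\ $\bar t>0$,
\[
\rho(\bar t+\ve_nt,\ve_nx)\to\rho_\pm(\bar t)\qquad\text{in }L^1_{\rm loc}(\{\pm x>0\}).
\]
Fix such a $\bar t$. Choose $\ell_n$ in the convergent sequence with $R_n=\ve_n/\ell_n\to\infty$ and $|N^{\ell_n}-N|=o(\ve_n)$ near $(\bar t,0)$. Move the time origin to $\bar t$ and rescale to car length $1$. We obtain solutions of \eqref{model} whose counting functions $N^n$ satisfy
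\begin{equation}\label{blow}
\frac{N^n(R_nt,R_nx)-N^n(0,0)}{R_n}\to\rho_\pm x-qt\qquad(\pm x\ge0),
\end{equation}
locally uniformly in the whole plane. Their initial times, divided by $R_n$, tend to $-\infty$. From now on $\rho_\pm$ and $q$ are the constants in \eqref{blow}, and $R=R_n$.

\begin{definition}
A property of these solutions holds \textbf{eventually} if, for every $M$, it holds for all large $n$ at all times $|t|\le MR_n$.
\end{definition}

Each barrier argument below starts at a time $t_0=-M'R$, with $M'$ as large as needed, and proceeds by induction over the cars from the front. Thus the leader of the car under consideration already satisfies the claimed bound.

\begin{lemma}\label{far}
\begin{itemize}
\item[(i)] If $\rho_+\le\rho^*$ and $m<U_+(y^*)$, then eventually $v_i\ge m$ for $z_i\in[R,2R]$.
\item[(ii)] If $\rho_-\ge\rho^*$ and $U_-(y^*)<m<V_-$, then eventually $v_i\le m$ for $z_i\in[-2R,-R]$.
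\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{structure} gives $U_+'(y_j)(v_{j+1}-v_j)\le C/R$ for all cars with $z_j\ge R$. Suppose $v_i<m<m'<U_+(y^*)$. As long as $v_j\le m'$, we have $U_+'(y_j)\ge U_+'(y^*)$, and hence $v_{j+1}\le v_j+C/R$. So the next $\ve R$ cars have gaps at most $Y_+(m')<y^*$, with $\ve>0$ independent of $n$. This contradicts \eqref{blow}.

(ii) By \eqref{blow}, the number of cars in $[-R,-R/2]$ is at least a fixed multiple of $R$. Lemma~\ref{structure} therefore gives $U_-'(y_j)(v_{j+1}-v_j)\le C/R$ whenever $z_j\le-R$. It follows that $\min\{v_j,m\}\ge\min\{v_{j+1},m\}-C/R$. Suppose $v_i>m>m'>U_-(y^*)$. Then the density on $[z_i-\ve R,z_i]$ is at most $1/Y_-(m')<\rho^*$, again contradicting \eqref{blow}.
\end{proof}

\section{Case 1: $V_->V_+$}

\begin{theorem}\label{main}
(\textbf{Capacity drop}) Let $V_->V_+$. There is $a_0>0$, depending only on $\phi$ and $V_\pm$, with the following property. For each $a\in(0,a_0]$ there is a number $q_d\in(0,\qm)$ satisfying \eqref{qd} such that, for all initial data \eqref{data}, every limit in Lemma~\ref{compact} obeys \eqref{JGL} for a.e.\ $t>0$.
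\end{theorem}

In this section we write
\[
r=V_+/V_-,\qquad U=U_-,\qquad Y=Y_-,\qquad L=U'(1),\qquad J(y)=U(y)/y .
\]
The flux $J$ increases on $[1,y^*]$, and $J(y^*)>\qm$. Fix $\bar Y>y^*$ such that $J>\qm$ on $[y^*,\bar Y]$. Constants $C$ are independent of $a$, and $a_0$ will be decreased finitely many times.

\subsection{The discharge profile}

To a gap profile $\eta:(-\infty,0]\to(1,\infty)$ we associate the speed profile
\[
w[\eta](x)=\begin{cases}U(\eta(x)),&x<0,\\[1mm] \sqrt{U_+(\eta(0))^2+2ax},\quad&x\ge0 .\end{cases}
\]
Suppose a leader moves with a prescribed speed $w>0$, given as a function of position. The gap $\eta(x)$ of its follower, at position $x<0$, then solves
\begin{equation}\label{gap}
1+\eta'(x)=\frac{w(x+\eta(x))}{U(\eta(x))}.
\end{equation}

\begin{lemma}\label{comp}
Let $\eta$ be a Lipschitz solution of \eqref{gap} on $[x_1,0]$, where $w$ is one-sided Lipschitz from above. Let a following car pass $x_1$ with $y_i\le\eta(x_1)$. If $v_{i+1}\le w(z_{i+1})$ from then on, then $y_i\le\eta(z_i)$ until the car reaches the jump.
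\end{lemma}

\begin{proof}
Where $\delta=y_i-\eta(z_i)$ is positive,
\[
\dot\delta=v_{i+1}-\frac{U(y_i)}{U(\eta)}\,w(z_i+\eta)\le w(z_i+y_i)-w(z_i+\eta)\le\text{const}\cdot\delta .
\]
Gronwall's inequality gives the result.
\end{proof}

Set $\eta_0\equiv\bar Y$. Given $\eta_j$, put $w_j=w[\eta_j]$. Let $\eta_{j+1}=\bar Y$ on $x\le-j-1$. On $[-j-1,0]$, let $\eta_{j+1}$ be the gap of a car that starts at $-j-1$ with gap $\bar Y$ and follows a leader with speed $w_j$.

\begin{theorem}\label{profile}
The $\eta_j$ decrease, locally uniformly, to a Lipschitz function $\eta$. Put $W=w[\eta]$ and $x^\sharp=x+\eta(x)$. Then:
\begin{itemize}
\item[(i)] $\eta$ solves \eqref{gap} with $w=W$, and has a limit $y_d<y^*$ as $x\to-\infty$.
\item[(ii)] $r\sqrt a\le W\le C\sqrt a$ on $(-\infty,2]$, and $W(x')-W(x)\le C\sqrt a\,(x'-x)$ for $x<x'$.
\item[(iii)] $W(x^\sharp)\ge(1-C\sqrt a)W(x)$ for $-\frac12\le x<0$.
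\item[(iv)] The number $q_d=J(y_d)$ satisfies \eqref{qd}.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We first bound the iterates. For small $a$, we have $w[\bar Y]\le U(\bar Y)$ on $(-\infty,2\bar Y]$. By induction, $\eta_j\le\bar Y$. Lemma~\ref{comp}, applied from $x_1=-j$, then gives $\eta_{j+1}\le\eta_j$.

We claim that $w_j\ge r\sqrt a$ everywhere and $w_j(0-)\ge\sqrt a$. Assume this for $j$. By \eqref{gap}, $w_{j+1}\ge r\sqrt a$ on $x<0$. For $x\ge-\frac12$ the leader is beyond $\frac12$, so its speed is at least $\sqrt{(1+r^2)a}$. On $[-\frac12,0]$ we thus have $\eta_{j+1}'\ge\sqrt{1+r^2}-1$ wherever $U(\eta_{j+1})\le\sqrt a$. Since $Y(\sqrt a)-1\le C\sqrt a$, this forces $w_{j+1}(0-)\ge\sqrt a$. The claim follows. In particular the $\eta_j$ are uniformly Lipschitz.

Let $\tau_j(x)=\int_0^xdx'/w_j(x')$. By \eqref{gap}, the function $\tau_j(x+\eta_{j+1}(x))-\tau_{j+1}(x)$ is constant on $[-j-1,0]$. In the limit,
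\[
\int_x^{x^\sharp}\frac{dx'}{W(x')}=T\qquad(x\le0)
\]
for some $T>0$. This proves \eqref{gap}. Let $\dot Z=W(Z)$, $Z(0)=0$, and write $v=\dot Z$, $y=\eta(Z)$, $\sigma=W(0)$. Then $\sigma=rv(0-)$, and
\begin{equation}\label{time}
v(t)=U(y(t)),\quad y(t)=\int_t^{t+T}v\quad(t<0);\qquad v(t)=\sigma+at\quad(t\ge0).
\end{equation}

\textbf{Step 2.} We identify the limit at $-\infty$. From $y(0)=T\sigma+aT^2/2\le\bar Y$ we get $aT\le C\sqrt a$. Also $\sigma=U_+(y(0))\le\qm y(0)$. Therefore
\[
\frac1T=\frac{\sigma+aT/2}{y(0)}\le\qm+C\sqrt a<\min_{[y^*,\bar Y]}J .
\]
So $J(y)=1/T$ has a single root $y_d$ in $[1,\bar Y]$, and $y_d<y^*$. For $t<0$,
\[
\frac{d}{dt}\int_1^{y(t)}U=\frac{v(t+T)^2-v(t)^2}2-\frac{\dot y^2}2 .
\]
Hence $\dot y\in L^2(-\infty,0)$. The oscillation of $y$ on $[t,t+T]$ thus tends to zero as $t\to-\infty$. By \eqref{time}, $y-TU(y)\to0$. We conclude that $y\to y_d$ and $q_d=1/T$.

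\textbf{Step 3.} We claim that
\begin{equation}\label{max}
v(t)\le\sigma+aT\qquad(t<0).
\end{equation}
First, $U(y_d)\le\sigma+aT$. Otherwise choose $m$ with $\sigma+aT<m<U(y_d)$. Then $J(Y(m))<1/T$, that is, $Tm<Y(m)$. By \eqref{time}, the inequality $v\le m$ on $(t,t+T]$ implies $y(t)<Y(m)$. Continuing backward from $t=0$, we get $v<m$ for all $t<0$. This contradicts Step 2.

Now suppose $M=\sup_{t<0}v>\sigma+aT$. The supremum is then attained on $(-\infty,0]$, where the value at $0$ is $v(0-)$. But $M-v$ is positive near $-\infty$, and \eqref{follow} gives $(M-v)^{\textstyle\cdot}\ge-L(M-v)$. So $M-v$ stays positive, a contradiction. This proves \eqref{max}.

In particular $\sigma/r\le\sigma+aT$, so $\sigma\le CaT\le C\sqrt a$. This gives the first part of (ii).

\textbf{Step 4.} We claim that $\dot v\le a$ for $t<0$. The function $\alpha=\dot v$ is bounded. If $A=\sup\alpha>a$, then \eqref{AB} yields
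\[
d\alpha\le\big[-c_1\alpha^2+L(A-\alpha)\big]dt .
\]
The right hand side is at most $-\frac12c_1A^2dt$ when $\alpha$ is close to $A$. Going backward in time, $\alpha$ would then exceed $A$, which is impossible.

Thus $WW'\le a$ away from $x=0$, and $W$ jumps downward at $x=0$. This gives the second part of (ii).

\textbf{Step 5.} On $(-T,0)$, the difference $d(t)=v(t+T)-v(t)$ solves $\dot d=a-U'(y)d$, with $U'(y)\ge L/2$. Hence $d(t)\ge-C\sqrt a\,e^{-L(t+T)/2}$. If $Z(t)\ge-\frac12$, then $Z(t+T)\ge\frac12$, so $t+T\ge1/(C\sqrt a)$. Thus $d(t)\ge-Ca$, and (iii) follows.

Finally, \eqref{max} and Step 4 give $0\le\sigma+aT-\sigma/r\le Ca$. Therefore $\sigma=\frac r{1-r}aT+O(a)$, and
\[
1+O(\sqrt a)=y(0)=aT^2\,\frac{1+r}{2(1-r)}+O(\sqrt a).
\]
This is (iv).
\end{proof}

\subsection{The upper bound on the flux}

We return to the sequence \eqref{blow}. The first task is to exclude a thin layer of free traffic between a queue and the jump.

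\begin{lemma}\label{flush}
If $\rho_-\ge\rho^*$, then eventually $y_i\le\bar Y$ for $z_i\in[-R,0)$.
\end{lemma}

\begin{proof}
Fix $m\in(U(y^*),U(\bar Y))$, independent of $a$. By \eqref{U}, there is $c\in(0,m/2)$ with $yU'(y)\le U(y)-2c$ for $y\ge Y(m)$. For a small $\lambda>0$, let
\[
b(t,x)=m+\exp\big\{\lambda\big(x+2R-c(t-t_0)\big)\big\}.
\]
We claim that $v_i\le b(t,z_i)$ for $t\ge t_0$ and $z_i\in[-R,0)$. The lemma follows, since $b\le m+e^{-\lambda R}$ on $x\le0$ once $t\ge t_0+3R/c$.

The claim is trivial for $t\le t_0$, where $b\ge V_-$. It holds at $z_i=-R$ by Lemma~\ref{far}. Put $\ve_0=(V_--m)/4$ and $\beta=b(t,z_i)-m$. It suffices to show that
\begin{equation}\label{fl}
\dot v_i\le\lambda\beta\,(v_i-c)\qquad\text{whenever}\quad0<v_i-b(t,z_i)<\ve_0 ,
\end{equation}
because the right hand side is the derivative of $b(t,z_i(t))$.

\textbf{Step 1.} We show that either $v_{i+1}\le v_i$ or $v_{i+1}\le b(t,z_{i+1})$. If $z_{i+1}<0$, this is the induction hypothesis. If $z_{i+1}\ge0$, we may assume $v_i<V_+$, so that $z_{i+1}\le Y(V_+)$.

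If the leader has had speed at most $c$ at some point of $x\ge0$, then \eqref{ramp} gives $v_{i+1}^2\le c^2+2aY(V_+)\le m^2$. Otherwise it crossed the jump at a time $t'$ with $z_{i+1}\ge c(t-t')$. Its crossing speed was at most $r\,b(t',0)\le r\,b(t,z_{i+1})$. For small $a$, \eqref{ramp} then gives
\[
v_{i+1}^2\le r^2b(t,z_{i+1})^2+2aY(V_+)\le b(t,z_{i+1})^2 .
\]

\textbf{Step 2.} By Step 1, $v_{i+1}-v_i\le\beta(e^{\lambda y_i}-1)$. If $y_i\le\lambda^{-1/2}$, then
\[
\dot v_i\le\lambda\beta\,y_iU'(y_i)(1+\sqrt\lambda)\le\lambda\beta\,(v_i-2c)(1+\sqrt\lambda).
\]
This implies \eqref{fl} for small $\lambda$.

If $y_i>\lambda^{-1/2}$, then $v_i\ge V_--\ve_0$ for small $\lambda$, and so $\beta\ge2\ve_0$. By \eqref{U},
\[
\dot v_i\le U'(y_i)\big(V_--U(y_i)\big)\le C\lambda^{3/2}.
\]
Again \eqref{fl} follows for small $\lambda$.
\end{proof}

Bounds on the gaps yield bounds on the flux in the following way.

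\begin{lemma}\label{count}
Let $\rho_-\ge\rho^*$, and let $I=[-2X,-X]$ with $X>\bar Y$. If eventually $J_1\le J(y_i)\le J_2$ for $z_i\in I$, where $J_1\ge0$, then
\[
J_1(1-\bar Y/X)\le q\le J_2(1+\bar Y/X).
\]
\end{lemma}

\begin{proof}
By \eqref{blow}, $(q+o(1))R$ cars pass each point of $I$ during $[0,R]$. Therefore
\[
X(q+o(1))R=\int_0^R\sum_{z_i\in I}v_i\,dt=\int_0^R\sum_{z_i\in I}J(y_i)\,y_i\,dt .
\]
By Lemma~\ref{flush}, $\sum_{z_i\in I}y_i$ differs from $X$ by at most $\bar Y$.
\end{proof}

\begin{lemma}\label{upper}
If $\rho_-\ge\rho^*$, then $q\le q_d$.
\end{lemma}

\begin{proof}
We may assume $q>0$. By \eqref{blow}, each car then crosses a given bounded interval in time $o(R)$.

We claim that, for every $j$, eventually $y_i\le\eta_j(z_i)$ for $z_i\in[-R,0)$. For $j=0$ this is Lemma~\ref{flush}. Suppose it holds for $j$. Then crossing speeds are at most $U_+(\eta_j(0))$. By \eqref{ramp}, eventually $v_i\le w_j(z_i)$ for $z_i\in[-R,\bar Y]$. Lemma~\ref{comp}, applied from $x_1=-j-1$, proves the claim for $j+1$.

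Given a small $\ve>0$, choose first $X$ and then $j$ so large that $\eta_j\le y_d+\ve<y^*$ on $[-2X,-X]$. Lemma~\ref{count} gives $q\le J(y_d+\ve)(1+\bar Y/X)$. Let $X\to\infty$ and then $\ve\to0$.
\end{proof}

\subsection{The lower bound on the flux}

We now assume that the road ahead is free. We first show that the cars leaving the jump are not held back by their leaders.

\begin{lemma}\label{down}
Let $\rho_+\le\rho^*$ and $0\le\sigma_0\le W(0)$. Suppose that eventually all crossing speeds are at least $\sigma_0$. Then, for every $c>0$, eventually
\[
v_i\ge\sqrt{\sigma_0^2+2az_i}-c\qquad\text{for }z_i\in[0,2].
\]
\end{lemma}

\begin{proof}
Fix $m\in(0,U_+(y^*))$, independent of $a$, with $Y_+(m)\le2$ and $U_+'\ge4m$ on $[1,Y_+(m)]$. We may assume $c\le m$ and $a\le m^2$. Let $\Psi=0$ on $(-\infty,0]$, and on $(0,\infty)$ let
\[
(\Psi+c)\Psi'=a\chi(\Psi),\qquad\chi(w)=\min\{1,\,2-2w/m\}.
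\]
Then $\Psi<m$, and $\Psi$ is increasing and concave on $[0,\infty)$. For $\xi\ge0$, the increment $\Delta=\Psi(\xi+1)-\Psi(\xi)$ satisfies
\[
\Delta\ge\Psi'(\xi+1)\ge\frac a{2m}\Big(\chi(\Psi(\xi))-\frac{2\Delta}m\Big).
\]
Hence
\begin{equation}\label{Psi}
4m\Delta\ge a\chi(\Psi(\xi)).
\end{equation}

Choose $s_1\ge0$ with $\Psi(s_1)=\sigma_0$, and let $s(t)=\min\{s_1,-R+c(t-t_0)\}$. We claim that $v_i\ge g_i:=\Psi(z_i+s(t))$ for $t\ge t_0$ and $z_i\in[0,2R]$. This holds on $[R,2R]$ by Lemma~\ref{far}. On $[0,R]$ it holds at time $t_0$, and it holds when a car enters at $0$.

Where $v_i<g_i$, we have
\[
\dot g_i\le(g_i+c)\Psi'=a\chi(g_i).
\]
By Lemma~\ref{structure}, either $\dot v_i=a$ or the car follows. In the second case $1\le y_i\le Y_+(m)$. Then \eqref{follow}, the induction hypothesis and \eqref{Psi} give $\dot v_i\ge a\chi(g_i)$. In both cases $\dot v_i\ge\dot g_i$, which proves the claim.

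After a time $O(R/c)$ we have $s(t)=s_1$. For $z\in[0,2]$ and small $a$, we have $\Psi(z+s_1)\le\sigma_0+2\sqrt a\le m/2$. Therefore $(\Psi(z+s_1)+c)^2=(\sigma_0+c)^2+2az$, and the lemma follows.
\end{proof}

The next lemma is the contraction estimate that makes the two bounds on the flux coincide.

\begin{lemma}\label{contr}
There is $\lambda>0$ with the following property. If $\rho_+\le\rho^*$, then for every $K>0$, eventually
\begin{equation}\label{low}
y_i\ge\eta(z_i)-Ke^{-\lambda z_i}\qquad\text{for }z_i<0 .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{profile}(ii), there is $c_2>0$, independent of $a$, with $W(x^\sharp)/W(x)\ge c_2$ for $x<0$. Fix $\lambda>0$ with $e^{-\lambda/2}\le c_2/2$.

The bound \eqref{low} is trivial for $K_0=\sup\eta-1$. Assume it holds eventually for some $K\le K_0$. It suffices to prove it for $\sqrt r\,K$.

\textbf{Step 1.} Crossing speeds equal $U_+(y_i)$, and $U_+$ has Lipschitz constant $rL$. So they are eventually at least $\sigma_0=\max\{W(0)-rLK,0\}$. Lemma~\ref{down}, with $c=\sqrt a\,K$, gives eventually
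\begin{equation}\label{def}
v_i\ge W(z_i)-(rL+\sqrt a)K\qquad\text{for }z_i\in[0,2].
\end{equation}

\textbf{Step 2.} Define
\[
\kappa(t)=\max\big\{\sqrt r\,K,\ K_0e^{-\sqrt a\,(t-t_0)}\big\},\qquad\delta=\eta(z_i)-y_i .
\]
We claim that $\delta\le\kappa e^{-\lambda z_i}$ for $t\ge t_0$ and $z_i<0$. This is trivial at $t_0$.

Consider the times at which $\delta>\kappa e^{-\lambda z_i}$, and write $x=z_i$. At these times $1<y_i<\eta(x)\le1+C\sqrt a$. Hence
\[
v_i\le W(x)-(1-C\sqrt a)L\delta .
\]
The leader is at $z_{i+1}=x^\sharp-\delta$. Put $E=W(z_{i+1})-v_{i+1}$. By Theorem~\ref{profile}(ii),
\[
v_{i+1}\ge W(x^\sharp)-C\sqrt a\,\delta-E .
\]
Using \eqref{gap}, we obtain
\begin{equation}\label{ddelta}
\dot\delta=v_i\frac{W(x^\sharp)}{W(x)}-v_{i+1}\le-\frac{W(x^\sharp)}{W(x)}(1-C\sqrt a)L\delta+C\sqrt a\,\delta+E .
\end{equation}

\textbf{Step 3.} We estimate $E$. If $z_{i+1}<0$, then $x<-1$, and the induction hypothesis gives
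\[
E\le L\kappa e^{-\lambda z_{i+1}}\le Le^{-\lambda}\delta .
\]
If $z_{i+1}\ge0$, then \eqref{def} and $K\le\kappa/\sqrt r$ give
\[
E\le(\sqrt r\,L+C\sqrt a)\,e^{\lambda x}\delta .
\]
For $x\ge-\frac12$ we use Theorem~\ref{profile}(iii) in \eqref{ddelta}. For $x<-\frac12$ we use the choice of $\lambda$. In both cases
\[
\dot\delta\le-(c_3-C\sqrt a)\,\delta,\qquad c_3=L\min\{1-\sqrt r,\ c_2/2\}.
\]
On the other hand, since $v_i\le C\sqrt a$,
\[
\frac d{dt}\big(\kappa e^{-\lambda z_i}\big)\ge-(\sqrt a+\lambda v_i)\,\delta\ge-C\sqrt a\,\delta .
\]
For small $a$, the difference $\delta-\kappa e^{-\lambda z_i}$ therefore decreases wherever it is positive. This proves the claim. Since $\kappa=\sqrt r\,K$ after a bounded time, the proof is complete.
\end{proof}

\subsection{The interface condition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q_d$ be given by Theorem~\ref{profile}. For small $a$ we have $q_d<\qm$. Fix a time at which \eqref{blow} is available.

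If $\rho_-<\rho^*$, then $D=q=f_+(\rho_+)\le S$, so \eqref{JGL} holds.

If $\rho_-\ge\rho^*$, then $D=f_-(\rho^*)>S$, and $q\le q_d$ by Lemma~\ref{upper}. When $\rho_+>\rho^*$ we also have $q=S$, so \eqref{JGL} holds.

It remains to consider $\rho_-\ge\rho^*\ge\rho_+$, where $S=\qm$. Let $\ve>0$ be small and $X$ large. By Lemmas~\ref{flush} and~\ref{contr}, eventually $y_d-\ve\le y_i\le\bar Y$ for $z_i\in[-2X,-X]$. On this range of gaps $J\ge J(y_d-\ve)$. Lemma~\ref{count} gives
\[
q\ge J(y_d-\ve)(1-\bar Y/X).
\]
Letting $X\to\infty$ and $\ve\to0$, we conclude that $q=q_d$.
\end{proof}

\section{Case 2: $V_-<V_+$}

At an upward jump the speed of a car is continuous. A lower barrier can therefore pass through the jump without loss.

\begin{theorem}\label{up}
Let $V_-<V_+$ and $a>0$. For all initial data \eqref{data}, the whole family $\rho^\ell$ converges in $L^1_{\rm loc}$ to the vanishing viscosity solution $\rho^{[\qm]}$.
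\end{theorem}

\begin{proof}
We show that, in \eqref{blow}, $\rho_+\le\rho^*$ implies $\rho_-\le\rho^*$. Fix $m\in(0,U_-(y^*))$. By \eqref{U}, there is $c>0$ with $yU_\pm'(y)\ge U_\pm(y)+2c$ whenever $U_\pm(y)\le m$. For small $\ve>0$, let
\[
b(t,x)=m\max\big\{0,\ 1-e^{-\ve(x-R+c(t-t_0))}\big\}.
\]
We claim that $v_i\ge b_i:=b(t,z_i)$ for $t\ge t_0$ and $z_i\le2R$. This holds on $[R,2R]$ by Lemma~\ref{far}, and it holds on $z_i\le R$ at time $t_0$.

Where $v_i<b_i$, we have $\dot b_i=\ve(m-b_i)(v_i+c)$, which is at most $a$ for small $\ve$. If the car follows, then $y_i<y^*$, and
\[
\dot v_i\ge U_\pm'(y_i)(m-b_i)(1-e^{-\ve y_i})\ge\ve(m-b_i)(v_i+2c)(1-\ve y^*)\ge\dot b_i .
\]
Thus $\dot v_i\ge\dot b_i$ in both phases, and the claim follows.

After a time $O(R/c)$, all cars in $[-R,0)$ have $u_i\ge v_i\ge m-o(1)$. Hence $\rho_-\le1/Y_-(m)$. Letting $m\to U_-(y^*)$ gives $\rho_-\le\rho^*$.

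Now either $\rho_-\le\rho^*$ and $q=D\le S$, or both traces exceed $\rho^*$ and $q=S\le D$. So every limit satisfies \eqref{lim} with $A=\qm$, and uniqueness completes the proof.
\end{proof}

\section{Free Flow, Queues and Riemann Data}

We return to $V_->V_+$ and $a\le a_0$. Law \eqref{JGL} does not determine a unique solution, so we now identify the limit in its two regimes.

For $0<\bar q\le\qm$, let $\rho_1^-<\rho^*\le\rho_2^+$ satisfy $f_-(\rho_1^-)=f_+(\rho_2^+)=\bar q$. Define
\[
g(s)=\max_{0\le\rho\le1}\{f_-(\rho)-s\rho\},\qquad P(t)=\min_{s\ge0}\Big\{\int_{-st}^0\rho_0+tg(s)\Big\}.
\]
By the Lax--Hopf formula, $P(t)$ is the mass that would pass $x=0$ by time $t$ without obstruction. The \emph{backlog} of a solution is the continuous function $B(t)=P(t)-\int_0^tq$. Below, $D(\cdot)$ and $S(\cdot)$ denote the demand and supply of a given density.

\begin{theorem}\label{full}
Assume \eqref{data}.
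\begin{itemize}
\item[(a)] Suppose $v_i(0)=u_i(0)$ for all $i$. Suppose also that, for some $\bar q$, we have $\rho_i(0)\le\rho_1^-$ when $z_i(0)<0$, and $\rho_i(0)\le\rho_2^+$ when $z_i(0)\ge0$. Then $\rho^\ell\to\rho^{[\qm]}$ in $L^1_{\rm loc}$ for all times.
\item[(b)] Suppose $\rho_0\ge\rho'$ on $(-\delta,0)$ and $\rho_0\ge\rho''$ on $(0,\delta)$, where $\delta>0$ and $D(\rho')>S(\rho'')$. Then $\rho^\ell\to\rho^{[q_d]}$ in $L^1_{\rm loc}$ up to the first positive time at which the backlog of $\rho^{[q_d]}$ vanishes.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By \cite[Corollary 3.1 and Theorem 3.3]{Shen}, the first order model has a nondecreasing stationary density profile $Q$ with $Q(-\infty)=\rho_1^-$ and $Q=\rho_2^+$ on $x\ge0$. Take $\ell=1$, and put $\hat y=1/Q$ and $\hat w=k\phi(Q)$. Then $\hat w$ is nonincreasing, and
\[
1+\hat y'(x)=\frac{\hat w(x+\hat y(x))}{\hat w(x)}.
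\]
We claim that $y_i\ge\hat y(z_i)$ and $v_i\ge\hat w(z_i)$ at all times. This holds initially. Assume it for the leader. Where $y_i<\hat y(z_i)$, we have $v_i\le u_i\le\hat w(z_i)$, and therefore
\[
\frac d{dt}\big(\hat y(z_i)-y_i\big)=v_i(1+\hat y')-v_{i+1}\le\hat w(z_i+\hat y)-\hat w(z_i+y_i)\le0 .
\]
So $y_i\ge\hat y(z_i)$. It follows that $u_i(s)\ge\hat w(z_i(t))$ for $s\le t$, and \eqref{model} gives $v_i\ge\hat w(z_i)$.

Every limit thus has $\rho\le\rho_1^-<\rho^*$ on $x<0$. Hence $q=D\le S$, and the limit is $\rho^{[\qm]}$.

(b) \textbf{Step 1.} We show that every solution has $\rho_-(t)\ge\rho^*$ for a.e.\ $t$ with $B(t)>0$. At a.e.\ time with $\rho_-(t)<\rho^*$, there are continuity points of $\rho$ in $x<0$ that tend to $(t,0)$ and whose values tend to $\rho_-(t)$. The backward characteristics from these points are straight lines on which $\rho$ is constant \cite{Daf}. Their speeds $s=f_-'(\rho)$ are positive, so they reach the initial line. Mass crosses such a line at the rate $g(s)$. Conservation of mass gives, in the limit, $\int_0^tq\ge P(t)$. That is, $B(t)\le0$.

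\textbf{Step 2.} We show that every solution has $B(t)>0$ for small $t>0$. We may assume $\rho'\le\rho^*\le\rho''$, unless $\rho''<\rho^*$, in which case $S(\rho'')=\qm$. Since $g(s)\ge f_-(\rho')-s\rho'$ and $g\ge0$, we have $P(t)\ge D(\rho')t$ for small $t$.

Also $\int_0^tq\le S(\rho'')t$ for small $t$. This is clear if $S(\rho'')=\qm$. Otherwise put $s=f_+'(\rho'')<0$. Mass crosses the segment from $(0,|s|t)$ to $(t,0)$ at a rate of at most $f_+(\rho'')-s\rho''$. Thus
\[
\int_0^tq\le t\big(f_+(\rho'')-s\rho''\big)-\int_0^{|s|t}\rho_0\le S(\rho'')t .
\]

\textbf{Step 3.} Let $\rho$ be a limit, and let $(0,t_*)$ be the maximal initial interval on which its backlog is positive. By Step 1 and Theorem~\ref{main}, $\rho$ satisfies \eqref{lim} with $A=q_d$ on this interval. So $\rho=\rho^{[q_d]}$ there, and the two backlogs first vanish at the same time.
\end{proof}

For $0<\rho^L,\rho^R<1$, consider the Riemann data
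\begin{equation}\label{R}
z_i(0)=\begin{cases}i\ell/\rho^L,&-\ell^{-2}\le i<0,\\ i\ell/\rho^R,&0\le i\le\ell^{-2},\end{cases}\qquad v_i(0)=u_i(0).
\end{equation}

\begin{corollary}\label{riemann}
Let $D=D(\rho^L)$ and $S=S(\rho^R)$.
\begin{itemize}
\item[(i)] For the data \eqref{R}, the whole family converges to $\rho^{[\qm]}$ if $D\le S$, and to $\rho^{[q_d]}$ if $D>S$. The flux through the jump is constant in time and is given by \eqref{JGL}.
\item[(ii)] If $q_d<D\le S$, there is a second family of initial data, with the same limit $\rho_0$ in $L^1_{\rm loc}$, for which $\rho^\ell\to\rho^{[q_d]}$. Its limit has flux $q_d$ for all time, while the limit in (i) has flux $D$.
\end{itemize}
\end{corollary}

\begin{proof}
For Riemann data, $\rho^{[A]}$ has the constant flux $\min\{D,S,A\}$, and $P(t)=Dt$. If $D\le S$, apply Theorem~\ref{full}(a) with $\bar q=S$.If $D>S$, apply Theorem~\ref{full}(b). The backlog is $(D-\min\{S,q_d\})t$, which never vanishes for $t>0$.

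For (ii), raise $\rho_0$ to $\rho^*$ on $(-\delta,0)$, and discretize so that the initial densities converge in $L^1_{\rm loc}$. Theorem~\ref{full}(b) applies for all times, since the backlog is at least $(D-q_d)t$. As $\delta\to0$, the corresponding solutions converge to $\rho^{[q_d]}$ by $L^1$ contraction. Now let $\delta=\delta(\ell)$ tend to zero slowly enough.
\end{proof}

\section{Concluding Remarks}

Finite acceleration acts only within a bounded number of car lengths of the jump, yet it changes the macroscopic interface law. For example, a congested state upstream of a downward jump can coexist with a free state downstream at flux $q_d<\qm$. This is Case 1D of \cite{Shen}, which the vanishing viscosity solution excludes.

Corollary~\ref{riemann}(ii) shows that the passage to a subsequence in Theorem~\ref{main} cannot be avoided. No semigroup acting on densities describes the limit for all data \eqref{data}. One must also know whether the bottleneck has broken down.

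Two questions remain open. First, at a downward jump our proof requires $a\le a_0$, and we have not estimated $a_0$. Some upper bound on $a$ is needed for the mechanism to operate. If $a\ge V_+^2|f'(1)|$, then \eqref{follow} shows that the constraint is inactive after a crossing, and \eqref{model} reduces to the first order model after an initial layer. We do not know the exact threshold for a drop.

Second, \eqref{JGL} holds at almost all times, but Theorem~\ref{full} identifies the limit only within a single regime. Following it through repeated breakdown and recovery would require a description of the microscopic state left behind when a queue clears.

\end{document}
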